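# A single instability zone of in-phase rotation in ensembles of coupled pendulums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stability of in-phase rotation of identical damped pendulums on an arbitrary connected network. Existing formulas for its instability zone are formal expansions for fast, weakly damped rotation. We prove that each transverse mode has at most one zone, bounded by period doublings, for all damping and torque outside a compact subset of the open rotation domain. This covers all torques at weak damping and a neighborhood of the entire rotation threshold, where the period diverges. At weak damping $\lambda$ the zone exists exactly when the torque $\gamma$ is below $1+\frac38\lambda^4+O(\lambda^6)$, and we find its boundaries uniformly in the torque. At the homoclinic threshold the zone tends to $(0,\sqrt{1-\gamma^2})$, whatever the damping.

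## I. Introduction

Synchronization and its loss are central themes in the collective dynamics of oscillators [1]. Coupled pendulums are a basic model for both, and they also describe arrays of Josephson junctions [2]. Their in-phase rotation can become unstable even when the elements are identical and the coupling is attractive.

Bolotov, Munyaev, Kryukov, Smirnov and Osipov [3] explained this effect in a chain of three pendulums as a self-induced parametric resonance, building on the two-pendulum case [4]. For damping $\lambda$ much smaller than the torque $\gamma$, they obtained one zone per mode, with boundaries

$$\kappa_{1,2}=\frac14\left[\frac{\gamma^2}{\lambda^2}\mp2\sqrt{1-\gamma^2}+\frac{\lambda^2}{2\gamma^2}\right]+O(\lambda^4)\tag{1}$$

in the effective coupling $\kappa$. Later papers applied (1) to global coupling [5] and to long chains [6,7], and mapped the zone numerically. Related resonances are known in Josephson junctions and arrays [8,9]. The one-gap Lamé equation underlies the stability theory of periodic sine-Gordon waves [10,11].

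Formula (1) treats only the principal resonance and assumes fast rotation. Higher resonances are absent for the undamped pendulum, but they reopen at the same order in $\lambda$ as the dissipation that opposes them. Near the rotation threshold their spacing also tends to zero. It is therefore not evident that a single zone survives.

In this paper we prove that it does in every limiting regime of the model, and we find the zone in each. Section II states the theorem and derives an exact balance relation. Section III treats small dissipation, and Section IV treats rotation near the separatrix loop. Consequences are collected in the Conclusion. The Appendix proves an inequality for Lamé functions.

## II. Mechanism of the instability in an ensemble of coupled pendulums

### A. Model and problem statement

Consider

$$\ddot\varphi_j+\lambda\dot\varphi_j+\sin\varphi_j=\gamma+K\sum_l a_{jl}\sin(\varphi_l-\varphi_j),\qquad j=1,\dots,N,$$

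where $K>0$ and the weights $a_{jl}=a_{lj}\ge0$ define a connected graph. In-phase motion obeys $\ddot\phi+\lambda\dot\phi+\sin\phi=\gamma$.

We use the following classical facts [12,13]. A unique rotation, of period $T$, exists in the domain $\Omega=\{\lambda>0,\ \gamma>\gamma_T(\lambda)\}$. The Tricomi function $\gamma_T$ is continuous, behaves as $4\lambda/\pi$ near zero, and equals $1$ for $\lambda\ge\lambda_c\approx1.2$. As the parameters approach this curve, $T\to\infty$ and the rotation converges to the separatrix loop of the saddle (the saddle-node if $\gamma=1$).

Put $v=\dot\phi>0$, $c=\cos\phi$ and $E=v^2/2-c$. A prime denotes $d/d\phi$, and $\oint$ denotes the time integral over a period. Then

$$vv'=\gamma-\sin\phi-\lambda v,\qquad E'=\lambda(\bar v-v),\qquad \bar v:=\frac\gamma\lambda=\frac1{2\pi}\int_0^{2\pi}v\,d\phi.\tag{2}$$

Each nonzero eigenvalue $\nu$ of the graph Laplacian gives a transverse mode

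$$\ddot\xi+\lambda\dot\xi+(\kappa+c)\xi=0,\qquad\kappa=K\nu.\tag{3}$$

We call $\kappa>0$ *stable*, *marginal* or *unstable* when the largest modulus of the multipliers of (3) is less than, equal to or greater than $1$.

The substitution $y=e^{\lambda t/2}\xi$ gives Hill's equation

$$-\ddot y+(\lambda^2/4-c)y=\kappa y.\tag{4}$$

If $\Delta(\kappa)$ is its discriminant, marginality means $|\Delta|=2\cosh(\lambda T/2)$. The positive solution $e^{\lambda t/2}v$ shows that $\kappa=0$ lies below the spectrum and satisfies this equality.

By standard theory [14], $\Delta$ is monotone below the spectrum and has one critical point in each open gap. Floquet solutions in the $n$th gap have $n$ zeros per period. Thus each marginal value has an *order* $n\ge1$, and each unstable value lies between two marginal values of equal order. Each gap contains at most one unstable interval. We call a marginal value with $n\ge2$ a *higher resonance*.

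### B. Structure of the instability domain

Below, $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $k$.

**Theorem.**

*(i) There is a compact set $\mathcal K\subset\Omega$ such that no higher resonance occurs for $(\lambda,\gamma)\in\Omega\setminus\mathcal K$. There the unstable set is empty or is one interval $(\kappa_1,\kappa_2)$, with multiplier $-1$ at both ends.*

*(ii) For all sufficiently small $\lambda$, the interval exists if and only if $\gamma<\gamma_c(\lambda)$, where*

$$\gamma_c=1+\tfrac38\lambda^4+O(\lambda^6).$$

*As $\lambda\to0$, uniformly in $\gamma\in(\gamma_T,\gamma_c)$,*

$$\kappa_{1,2}=\frac1{k^2}-\frac12\mp\frac12\sqrt{(1-\gamma^2)_+}+o(1),\qquad\frac{4\mathbf E}{\pi k}=\max\left(\frac\gamma\lambda,\frac4\pi\right).\tag{5}$$

*When $\epsilon=\lambda^2/\gamma^2$ is small,*

$$\kappa_{1,2}=\frac1{4\epsilon}+\frac\epsilon8+O(\epsilon^3)\mp\frac12\sqrt D,\qquad D=1-\gamma^2+\frac34\gamma^2\epsilon^2+O(\epsilon^3).\tag{6}$$

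*(iii) Let $(\lambda,\gamma)\to(\lambda_*,\gamma_*)$ with $\lambda_*>0$ and $\gamma_*=\gamma_T(\lambda_*)$. If $\gamma_*<1$, the interval eventually exists, and*

$$\kappa_1\to0,\qquad\kappa_2\to\sqrt{1-\gamma_*^2}.$$

*If $\gamma_*=1$, the interval, when present, shrinks to zero.*

### C. Exact balance relations

Let $\kappa$ be marginal, and let $y$ be the decaying Floquet solution of (4). Then $z=e^{\lambda t/2}y$ is periodic or antiperiodic, has $n$ zeros per period, and solves

$$Lz:=\ddot z-\lambda\dot z+(\kappa+c)z=0.\tag{7}$$

Put $X=v\dot z-(\gamma-\sin\phi)z$. Differentiation gives $\dot X=-\kappa vz$, and hence

$$v^2X''-(\gamma-\sin\phi)X'+\kappa X=0.\tag{8}$$

Conversely, $X'$ solves (7) whenever $X$ solves (8). We also have

$$\frac d{dt}\left[\dot z^2+(\kappa+c)z^2\right]=2\lambda\dot z^2-v\sin\phi\,z^2,$$

$$\frac d{dt}\left[\frac{X^2}\kappa+v^2z^2\right]=2v(2\gamma-2\sin\phi-\lambda v)z^2.\tag{9}$$

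Subtract (9) from four times the preceding identity and integrate. This combination is a damped version of the classical Lamé invariant. After division by $2\lambda$ it gives

$$I[z]:=\oint\left[4\dot z^2+v(v-2\bar v)z^2\right]dt=0.\tag{10}$$

The damping has factored out, so (10) remains informative as $\lambda\to0$.

Since $\oint\dot z^2dt=\oint(\kappa+c)z^2dt$, an equivalent form is

$$\oint Fz^2dt=0,\qquad F=4(\kappa+c)+v^2-2\bar vv.\tag{11}$$

Hence, for all parameters, every marginal value satisfies

$$\bar v^2-4-\max(v-\bar v)^2\le4\kappa\le\bar v^2+4.\tag{12}$$

There are no marginal values if $\gamma\ge3$ or $\lambda\ge2$. Indeed, the right side of (9) equals $4v^2Pz^2$, where $P=\dot v/v+\lambda/2$ has time mean $\lambda/2$. It therefore suffices to show $P\ge0$.

- For $\gamma\ge3$, evaluating (2) at the maximum of $v$ gives $\lambda v\le\gamma+1$, so $2\gamma-2\sin\phi-\lambda v\ge0$.
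- For $\lambda\ge2$, we have $\dot P=\lambda^2/4-c-P^2\ge-P^2$, so $P$ stays positive.

From now on $\lambda<2$ and $\gamma<3$.

## III. Instability zone at small dissipation

### A. Fast rotation

Let $\epsilon=\bar v^{-2}$ be small and write $v=\bar v(1+\epsilon U)$, with $U$ of zero mean. Equation (2) becomes $(1+\epsilon U)U'=-\sin\phi-\gamma\epsilon U$. By the implicit function theorem $U$ is analytic in $(\epsilon,\gamma)$, and

$$U=\cos\phi-\epsilon\left(\gamma\sin\phi+\tfrac14\cos2\phi\right)+O(\epsilon^2).$$

By (12), marginal values satisfy $\kappa=\bar v^2/4+O(1)$. For $n\ge2$, Sturm comparison would require $\kappa+1\ge(2\pi/T)^2\ge\min v^2$. So higher resonances are absent.

Marginal values of order one are real antiperiodic eigenvalues of the operator $\mathcal A=-v^2\partial_\phi^2+(\gamma-\sin\phi)\partial_\phi$ from (8). Since $(v^2)'=-2\sin\phi-2\gamma\epsilon U$, the first Fourier coefficients of $v^2$ are

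$$V_0=\epsilon^{-1}+\epsilon/2+O(\epsilon^3),\qquad V_1=1+i\gamma\epsilon-\gamma^2\epsilon^2+O(\epsilon^3).$$

The higher harmonics are $O(\epsilon^2)$. In the basis $e^{im\phi}$, $m\in\mathbb Z+\frac12$,

$$\mathcal A_{mm}=m^2V_0+im\gamma,\quad\mathcal A_{m+1,m}=m^2V_1-\tfrac m2,\quad\mathcal A_{m-1,m}=m^2\bar V_1+\tfrac m2.$$

The family $\epsilon\mathcal A$ is analytic and has the isolated double eigenvalue $1/4$ at $\epsilon=0$. Its reduction to the modes $m=\pm\frac12$ is therefore analytic [15]. By reality, the reduction of $\mathcal A$ has the form $\begin{pmatrix}d&\bar q\\q&\bar d\end{pmatrix}$.

Up to $O(\epsilon^3)$, only the modes $\pm\frac32$ correct it. The relevant elements are $\mathcal A_{3/2,1/2}=i\gamma\epsilon/4+O(\epsilon^2)$ and $\mathcal A_{1/2,3/2}=3+O(\epsilon)$, and the divisor is $2/\epsilon+O(1)$. Thus

$$d=\frac{V_0}4+\frac{i\gamma}2\left(1-\frac34\epsilon^2\right)+O(\epsilon^3),\qquad q=\frac{1+\bar V_1}4+O(\epsilon^3).$$

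The eigenvalues are $\operatorname{Re}d\mp\frac12\sqrt D$, with $D=4|q|^2-4(\operatorname{Im}d)^2$. This gives (6), and the zone exists exactly when $D>0$.

For $\gamma\le1/2$ we have $D>0$. For $1/2\le\gamma\le3$ and fixed small $\lambda$, analyticity gives $dD/d\gamma=-2\gamma+O(\lambda^4)<0$. The unique zero of $D$ is $\gamma_c$.

### B. Rotation with a finite period

Let $\lambda\to0$ with $\bar v$ bounded. By (2), $E$ oscillates by at most $4\pi\gamma\to0$. Along a subsequence, $E$ therefore tends to a constant $E_*\ge1$. The case $E_*=1$ is treated in Section IV.

If $E_*=2/k^2-1>1$, the orbit tends to an undamped rotation, and (7) tends to Lamé's equation. Its first gap is $(k^{-2}-1,k^{-2})$, with edge solutions $\cos(\phi/2)$ and $\sin(\phi/2)$. The limit of $\bar v$ is $4\mathbf E/(\pi k)$.

**Lemma 1.** *For an undamped rotation, let $z$ be a real periodic or antiperiodic solution of $\ddot z+(\kappa+c)z=0$ with $n\ge2$ zeros per period. Then $\oint Fz^2dt>0$, where $\bar v$ is the $\phi$-mean of $v$.*

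The proof is in the Appendix.

Marginal values are bounded by (12), and simple zeros persist in the limit. A sequence of higher resonances would thus contradict (11) and Lemma 1.

Marginal values of order one can converge only to the two gap edges. Every interior point of the gap is eventually unstable, because there $\Delta$ has a limit below $-2$ while $2\cosh(\lambda T/2)\to2$. This proves (5) in the present regime.

## IV. Rotation near the separatrix loop

Consider parameters tending to $(\lambda_*,\gamma_*)$, where either $\lambda_*>0$ and $\gamma_*=\gamma_T(\lambda_*)$, or $\lambda_*=\gamma_*=0$ and $E\to1$. In both cases $T\to\infty$.

Choose $\phi(0)=0$ and put $\sigma_*=\sqrt{1-\gamma_*^2}$. Then $c$ converges locally uniformly to its value $c_*$ on the loop. For large $R$, the sum $c+\sigma_*$ is eventually uniformly small on $R\le|t|\le T/2$.

### A. Spectrum of the loop

**Lemma 2.** *The operator $\mathcal H=-d^2/dt^2+\lambda_*^2/4-c_*$ on the line has at most one eigenvalue in $(-\infty,\sigma_*]$. If present, it is simple and equals zero.*

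*Proof.* We omit the asterisks. The positive solution $e^{\lambda t/2}v$ excludes negative eigenvalues, and eigenvalues on the line are simple. This settles $\gamma=1$. For $\lambda=0$ we have $c=2\operatorname{sech}^2t-1$, and zero is known to be the only eigenvalue.

Let $0<\gamma<1$, and measure the angle $x\in[0,2\pi]$ from the saddle. Then

$$vv'=f-\lambda v,\qquad f=\gamma(1-\cos x)+\sigma\sin x,\qquad v(0)=v(2\pi)=0.$$

The function $v$ is smooth up to both ends, with $v'(0)>0$ and $v'(2\pi)<-\lambda$.

*Step 1: $v<2\bar v$.* Suppose not. The maximum of $v$ then lies in the set $\{f\ge2\gamma\}$, an interval ending at $\pi$. In its interior $v$ cannot cross the level $2\bar v$ downward. Hence $v(\pi)\ge2\bar v$ and $v'(\pi)\le0$.

On $[\pi,2\pi)$ the function $f$ decreases until it is negative, and $vv''=f'$ at zeros of $v'$. So $v'<0$ on $(\pi,2\pi)$.

Put $\tilde v(x)=2\bar v-v(x+\pi)$ on $[0,\pi]$. It is increasing, it satisfies $\tilde v\le v$ at both ends, and

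$$(2\bar v-\tilde v)\tilde v'=f-\lambda\tilde v.$$

Suppose $v<\tilde v$ on a maximal interval $(x_1,x_2)$. At points of this interval where $\tilde v\le\bar v$, the two equations give $v'>\tilde v'$. Therefore $\tilde v(x_1)\ge\bar v$, and $v(x_2)=\tilde v(x_2)>\bar v$. The equations then give $v'(x_2)<\tilde v'(x_2)$; for $x_2=\pi$ this follows from $v'(\pi)\le0<\tilde v'(\pi)$. This contradicts $v<\tilde v$ to the left of $x_2$.

Thus $v\ge\tilde v$, and the two functions differ near $\pi$. It follows that $\int_0^{2\pi}v\,dx>2\pi\bar v$, contrary to (2).

*Step 2: $w=v/\sin(x/2)$ is increasing.* It satisfies

$$ww'\sin\frac x2=\Phi:=2\gamma\sin\frac x2+\left(2\sigma-\frac{w^2}2\right)\cos\frac x2-\lambda w.$$

Differentiation gives $w'(3w/2+\lambda)=\gamma$ at $x=0$ and $w'(3w/2-\lambda)=\gamma$ at $x=2\pi$. Since $w(2\pi)>2\lambda$, we have $\Phi>0$ near both ends. By Step 1, $\Phi(\pi)=2\gamma-\lambda v(\pi)>0$.

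At an interior zero of $\Phi$ one finds $\Phi'\cos(x/2)=\gamma-\lambda v/2>0$. This excludes a first zero in $(0,\pi)$ and a last zero in $(\pi,2\pi)$. Hence $\Phi>0$.

*Step 3: an energy bound.* Let $e=E-\sigma$, which vanishes at both ends. By (2) and Step 2,

$$-\frac e\lambda=\int_0^x(v-\bar v)\le2w\left(1-\cos\frac x2\right)-\bar vx,$$

$$-\frac e\lambda=\int_x^{2\pi}(\bar v-v)\le\bar v(2\pi-x)-2w\left(1+\cos\frac x2\right).$$

The convex combination that eliminates $\bar v$ gives

$$-e\le\lambda wh,\qquad h=2\left(1-\cos\frac x2\right)-\frac{2x}\pi.$$

The function $h$ is negative on $(0,\pi)$ and positive on $(\pi,2\pi)$. With $e_-=\max(-e,0)$ and Catalan's constant $\mathcal G=0.9159\ldots$,

$$\frac12\int e_-\,dt\le\frac\lambda2\int_\pi^{2\pi}\frac{h\,dx}{\sin(x/2)}=\lambda\left(\frac{8\mathcal G}\pi-2\ln2\right)<0.95\,\lambda.\tag{13}$$

*Step 4: exclusion of eigenvalues.* Suppose $y$ is an eigenfunction with $0<\kappa\le\sigma$. It decays at the rate $\theta=(\sigma-\kappa+\lambda^2/4)^{1/2}\ge\lambda/2$.

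Form $z=e^{\lambda t/2}y$ and $X$ as in Section II C. By (8), $g=X/\sin(x/2)$ satisfies

$$\ddot g-B\dot g+(\kappa-\sigma-e/2)g=0,\qquad B=\lambda+2\dot w/w\ge\lambda.$$

The ratio $r=\dot g/g$ tends to $\lambda/2+\theta\ge\lambda$ as $t\to-\infty$, and to $\lambda/2-\theta\le0$ as $t\to+\infty$. However,

$$\dot r=r(B-r)+\sigma-\kappa+e/2\ge-e_-/2\qquad\text{whenever }0\le r\le\lambda.$$

By (13), $r$ never falls below $0.05\lambda$. This contradiction proves the lemma. ∎

### B. Rotation with a long period

Let $\kappa\to\kappa_*$ along the sequence of parameters. We prove three assertions.

**(a) If $\kappa_*>\sigma_*$, then $\kappa$ is eventually not marginal.**

For $\lambda_*>0$, the equation $\ddot\xi+\lambda_*\dot\xi+(\kappa_*-\sigma_*)\xi=0$ is exponentially stable. Equation (3) differs from it by coefficients whose mean absolute value tends to zero. A quadratic Lyapunov function therefore contracts over one period.

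For $\lambda_*=0$, put $\sigma=\sqrt{1-\gamma^2}$ and $\beta=\kappa-\sigma$. The orbit passes a uniformly hyperbolic saddle at $\phi_u=\pi-\arcsin\gamma$, with exponents close to $\pm1$. Hence, with $C$ denoting constants independent of the parameters,

$$v+|c+\sigma|+\left|\sin\frac{\phi-\phi_u}2\right|\le Ce^{-|t|/2},\qquad|t|\le T/2.\tag{14}$$

Suppose $\kappa$ is marginal. The periodic function $H=\dot z^2+\beta z^2$ satisfies $\dot H\ge-|c+\sigma|H/\sqrt\beta$. We can therefore normalize $z$ so that $1\le H\le C$.

Then (10) gives $\oint\dot z^2dt\le C$. The relation $\oint\dot z^2dt=\oint(\kappa+c)z^2dt$ and (14) give $\beta\oint z^2dt\le C$. Thus $T\le\oint H\,dt\le C$, a contradiction.

**(b) If $0<\kappa_*<\sigma_*$, then $\kappa$ is eventually unstable.**

Otherwise (4) has a Floquet solution, possibly complex, for which $e^{-\rho t}|y|$ is periodic and $|\rho|\le\lambda/2$. At a maximum of this function, (4) gives $\kappa+c\ge\lambda^2/4-\rho^2\ge0$. The maximum therefore occurs at bounded $|t|$.

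After normalization we obtain a nonzero limit with $\mathcal Hy=\kappa_*y$ and $|y|\le e^{\lambda_*|t|/2}$. Every growing solution has the larger rate $(\sigma_*-\kappa_*+\lambda_*^2/4)^{1/2}$. So $y$ is an eigenfunction, contrary to Lemma 2.

**(c) If $\kappa_*\le\sigma_*$ and $\kappa_*<\sigma_*+\lambda_*^2/4$, then $\kappa$ is eventually not a higher resonance.**

A higher resonance exceeds the second periodic eigenvalue of (4). It therefore exceeds the second Neumann eigenvalue on $[-T/2,T/2]$.

For the first two Neumann eigenfunctions, the potential exceeds the eigenvalue by a fixed positive amount when $|t|\ge R$. They thus decay exponentially, uniformly along the sequence. A subsequence converges to two orthonormal eigenfunctions of $\mathcal H$ with eigenvalues at most $\sigma_*$. This contradicts Lemma 2.

### C. Weak damping combined with a long period

The remaining case is $\lambda_*=0$, $\kappa_*=1$. Let $\kappa$ be marginal; we show that eventually $n=1$. We pass to subsequences freely and put

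$$\delta=\lambda+|\beta|^{1/2}+1/T\to0,\qquad S=\sin(\phi/2).$$

We work on $|t|\le T/2$. By (2),

$$I[S]=\int_0^{2\pi}\left[v-\bar v(1-\cos\phi)\right]d\phi=0.$$

A direct calculation gives $LS=\beta S+\chi$, where

$$\chi=\frac{\sigma-E}2S-\lambda v\cos\frac\phi2+\frac12\left[\gamma\cos\frac\phi2-(1-\sigma)S\right].$$

The bracket has amplitude $O(\lambda)$ and vanishes at the saddle. By (2) and (14),

$$E-\sigma=\lambda\int_{\phi_u}^\phi(\bar v-v)\,d\phi+O(e^{-T/4}),$$

and the integral vanishes at $\phi_u$ and $\phi_u-2\pi$. Consequently $|\chi|\le C\delta e^{-|t|/4}$.

In the limit, $v=2\cos(\phi/2)$ and $\bar v=4/\pi$, so the integral tends to the odd function $4(\phi/\pi-S)$. It follows that $\chi/\delta$ tends to an *even* function $\chi_*(t)$.

Write $z=AS+z_1$ with $\dot z_1(0)=0$, and normalize by $A^2+(z_1(0)/\delta)^2=1$. Then

$$\ddot z_1=\lambda\dot z_1-\beta z-(c+\sigma)z_1-A\chi.\tag{15}$$

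Let $\omega=\delta+e^{-|t|/8}$. The quantity $M=\delta+|\dot z_1|+\omega|z_1|$ satisfies $dM/d|t|\le C\omega M$. Gronwall's inequality gives

$$|\dot z_1|\le C\delta e^{C\delta|t|},\qquad|z_1|\le C\delta(1+|t|)e^{C\delta|t|}.\tag{16}$$

Let $A\to A_*$. Then $z_1/\delta$ converges locally in $C^1$ to a solution of

$$\ddot\eta+2\operatorname{sech}^2t\;\eta=-A_*\chi_*,\qquad\dot\eta(0)=0.$$

This solution is even, whereas $S$ tends to the odd function $\tanh t$. By (14), (16) and dominated convergence, the cross term in $I[AS+z_1]$ is $o(\delta)$. Also $\int v(v-2\bar v)z_1^2dt=O(\delta^2)$. Since $I[z]=I[S]=0$,

$$\int_{-T/2}^{T/2}\dot z_1^2\,dt=o(\delta).\tag{17}$$

Introduce the slow time $\tau=\delta t$ and put $Y=\dot z_1/\delta$. For bounded $\tau$, and $t,t'$ of equal sign, (15) and (16) give

$$|Y(t)-Y(t')|\le C|\tau-\tau'|+Ce^{-\min(|t|,|t'|)/8}.$$

By (17), $\int Y^2d\tau\to0$. Hence $Y\to0$ locally uniformly for $\tau\ne0$, and $\dot\eta(\pm\infty)=0$. Moreover $z_1\to0$ uniformly for bounded $\tau$.

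If $A_*=0$, then $\eta=\pm(1-t\tanh t)$, which contradicts $\dot\eta(\infty)=0$. So $A_*\ne0$, and $z$ has exactly one zero on every bounded $\tau$-interval around the origin. If $\delta T$ is bounded, this proves $n=1$.

If $\delta T\to\infty$, integrating (15) over $1\le\tau\le2$ gives $\beta=o(\delta^2)$. Hence $\lambda\sim\delta$. On $[-T+1/\delta,-1/\delta]$, the ratio $r=\dot z/z$ satisfies

$$\dot r=\lambda r-r^2+o(\lambda^2),\qquad r(-1/\delta)=o(\lambda).$$

The interval $|r|\le\lambda/2$ is invariant backward in time, so $z$ has no zero there. Again $n=1$.

### D. Completion of the proof

Suppose that parameters with higher resonances leave every compact subset of $\Omega$. By Section II C they are bounded. A subsequence therefore approaches the axis $\lambda=0$ or the Tricomi curve. Sections III and IV exclude every such possibility, since (12) bounds $\kappa$ whenever $\bar v$ is bounded. This proves (i).

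Assertions (a) and (b) give (iii). They also give (5), with $k\to1$, when $\lambda\to0$ and $E\to1$. Section III gives (5) in the other two regimes; for fast rotation it follows from (6), because $k^{-2}-\frac12=1/(4\epsilon)+o(1)$.

Every sequence with $\lambda\to0$ has a subsequence in one of these three regimes, so (5) is uniform. The same argument shows that, for small $\lambda$, the zone exists whenever $\bar v$ is below the range of Section III A. Inside that range it exists exactly for $\gamma<\gamma_c$. This proves (ii). ∎

## V. Conclusion

For parameters outside $\mathcal K$, the in-phase rotation of any connected network is linearly unstable precisely when $K$ belongs to one of the intervals $(\kappa_1/\nu,\kappa_2/\nu)$. There are at most $N-1$ of them, and stability is lost only through the multiplier $-1$. On $\mathcal K$, both $T$ and the marginal values are bounded, so their orders are bounded too. Hence one absolute constant bounds the number of zones per mode throughout $\Omega$.

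For the chain of three pendulums, $\nu=1$ and $\nu=3$. By (5), as $\lambda\to0$ the two intervals overlap when $k^2>2/3$, that is, when $\gamma/\lambda$ is below about $1.97$. For larger $\gamma/\lambda$ they are separate. Near the homoclinic threshold they merge into one interval tending to $0<K<\sqrt{1-\gamma^2}$, for every $\lambda<\lambda_c$.

The instability also persists slightly above $\gamma=1$, where (1) ceases to be real. For $\lambda=0.4$ and $\gamma=0.97$, the truncated formula (6) gives the boundaries $1.350$ and $1.632$, while (1) gives $1.370$ and $1.613$. The numerical values reported in [3] are $1.3505$ and $1.6305$.

The set $\mathcal K$ is not explicit, and we have not proved that it can be taken empty. Excluding higher resonances at all intermediate parameters remains open. The chaotic regimes observed in [3] are also outside the scope of this linear theory.

## Appendix: Proof of Lemma 1

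Here $v=(2/k)\operatorname{dn}(t/k)$, $S=\operatorname{sn}(t/k)$, $E=2/k^2-1$ and $T=2k\mathbf K$. Primes on $k$, $\mathbf K$ and $\mathbf E$ refer to the complementary modulus.

Sturm comparison with $S$ gives $\kappa>k^{-2}$. Put $b^2=\kappa-k^{-2}$, $a^2=1+b^2$ and $Q=ab\sqrt\kappa$. Hermite's solution [16] is the meromorphic function

$$\psi=\sqrt G\,e^{i\vartheta},\qquad G=4\kappa-v^2=4(b^2+S^2),\qquad\dot\vartheta=4Q/G,\quad\vartheta(0)=0.$$

Every real solution is a multiple of $\operatorname{Re}(e^{i\alpha}\psi)$, and $\vartheta(T)=n\pi$. It therefore suffices to prove

$$\left|\oint F\psi^2dt\right|<\oint FG\,dt,\qquad F=4(\kappa-E)+3v^2-2\bar vv.\tag{A1}$$

**The right side.** The integrals of $v$, $v^2$ and $v^3$ over a period are $2\pi$, $2\pi\bar v$ and $4\pi E$. Integrating $d(v\dot v)/dt$ gives $3\oint v^4dt=4(1-E^2)T+16\pi E\bar v$. Hence $\oint FG\,dt=16a^2b^2T$.

Since $\oint(2abv/G)\,dt=\pi$,

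$$(n-1)\pi=\oint\frac{ab\,dt}{\sqrt\kappa+v/2}<\frac{abT}{\sqrt\kappa}.\tag{A2}$$

Therefore $\oint FG\,dt>16\pi Q$.

**The left side.** Let $T'=2k\mathbf K'$. Then $v(t+iT')=-v(t)$. Integrating $\dot\vartheta$ along $\operatorname{Re}t=T/2$ gives $\psi(t+iT')=e^{-\Theta}\psi(t)$, where

$$\Theta=QJ,\qquad J=\int_0^{T'}\frac{ds}{b^2+\operatorname{nd}^2(s/k,k')},\qquad\frac{2k\mathbf E'}{a^2}\le J\le2k\mathbf E'.$$

The rectangle with vertices $\pm T/2$ and $\pm T/2+iT'$ contains one pole, at $iT'/2$. With $u=t-iT'/2$, the function $v=-2i/u+O(u)$ is odd in $u$. Since $\psi$ has a simple pole there,

$$e^{2i\vartheta}=\frac{\psi(t)}{\psi(-t)}=-e^{-\Theta}\left(1+\tfrac{2i}3Qu^3+\cdots\right).$$

Using $v^3=2Ev-2\ddot v$, we find that the residues of $\psi^2$, $v\psi^2$ and $v^2\psi^2$ are, respectively,

$$0,\qquad4i(1+2b^2)e^{-\Theta},\qquad\tfrac{32}3iQe^{-\Theta}.$$

The vertical sides cancel because $\psi^2$ is $T$-periodic. Thus

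$$\oint F\psi^2dt=-\frac{32\pi Q}{\sinh\Theta}(1-Z),\qquad Z=\frac{\bar vJ}4(1+2b^2)\frac{\tanh\Theta}\Theta.$$

So (A1) follows once we show $|1-Z|<\frac12\sinh\Theta$.

**Lower bound on $Z$.** Put $\Gamma=2\mathbf E\mathbf E'/\pi$. Since $\bar v=4\mathbf E/(\pi k)$, we have $\Gamma/a^2\le\bar vJ/4\le\Gamma$. Legendre's relation gives

$$\Gamma-1=\frac2\pi(\mathbf K-\mathbf E)(\mathbf K'-\mathbf E')\ge0.$$

Hence $1-Z\le1-\Theta^{-1}\tanh\Theta\le\Theta^2/3<\frac12\sinh\Theta$.

**Upper bound for $b\ge0.46$.** We have $\Theta\ge2\mathbf E'k\sqrt\kappa\,b/a\ge2b/a$ and $a\le(1+\sqrt2)b$. Since $\bar v<2\sqrt\kappa$,

$$Z-1<\frac{(a-b)^2}{2ab}\le\frac ba\le\frac\Theta2.$$

**Upper bound for $b\le0.46$.** Since $\kappa\ge a^2$, (A2) gives $\mathbf K>\pi/(2b)$. The inequality $d\mathbf K/dk\le k/k'^2$ gives $\mathbf K\le\pi/2-\ln k'$. Therefore

$$k'\le e^{\pi/2-\pi/(2b)}\le0.35\,b.$$

From $\mathbf E'\ge\pi k/2$ we get $\Theta\ge\pi k^2b\ge3b$. Also $\Gamma\le\mathbf E\le1+k'$. Consequently

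$$Z-1\le(1+0.35b)(1+2b^2)-1<1.5\,b\le\Theta/2.$$

This proves (A1). ∎
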